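\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\cS}{\mathcal S}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mod-$\varphi$ convergence of Stirling distributions via ratios]
{Mod-$\varphi$ convergence of Stirling distributions via ratios of consecutive generating polynomials}
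\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kabluchko, Marynych and Pitters on
mod-$\varphi$ convergence, with speed $O(1/n)$, of three families of distributions
built from Stirling numbers. The proof uses no integral representations, no saddle
point method and no Stirling formula. For the two families of the second kind, a
single argument shows that the ratio of consecutive generating polynomials is
bounded and nearly solves Lambert's equation. The convergence is obtained on the
whole strip $|\Im z|<\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\stirling nk$ for the \emph{Stirling number of the first kind}, which counts
permutations of $\{1,\dots,n\}$ with $k$ cycles, and $\stirlingsec nk$ for the
\emph{Stirling number of the second kind}, which counts partitions of this set into
$k$ blocks. The corresponding generating polynomials are the rising factorial and
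the \emph{Touchard polynomial},
$$
S_n(x):=\sum_{k=0}^n\stirling nk x^k=\prod_{j=0}^{n-1}(x+j),
\qquad
T_n(x):=\sum_{k=0}^n\stirlingsec nk x^k .
$$
Of the numbers $\stirlingsec nk$ we shall need two textbook properties,
see~\cite{GKP}:
\begin{equation}\label{eq:stirling_facts}
\stirlingsec{k+1}{j}=j\stirlingsec kj+\stirlingsec k{j-1},
\qquad
\sum_{k\ge 0}\stirlingsec kj\frac{s^k}{k!}=\frac{(\eee^s-1)^j}{j!}.
\end{equation}

Harper~\cite{Harper} proved by induction that $T_n$ has only real zeros and deduced
that the number of blocks of a uniform random partition is asymptotically normal.
Vatutin and Mikhailov~\cite{VM} found the same property of the zeros for the number
of occupied boxes in the classical allocation scheme. Finer limit theorems, such as
precise large deviations, are governed by \emph{mod-$\varphi$ convergence}, that is,
by a relation
$$
\lim_{n\to\infty}\eee^{-n\varphi(z)}\,\E\eee^{zX_n}=\Psi(z)
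$$
holding locally uniformly in a complex domain; see the book~\cite{FMN} and Hwang's
work on quasi-powers~\cite{Hwang}.

Kabluchko, Marynych and Pitters~\cite[Theorems~2.1--2.3]{KMP} established such a
relation, with speed $O(1/n)$ and in a neighborhood of the real line, for three
families of Stirling distributions. Their first family is handled by the complex
Stirling formula. For each of the other two they write the generating function as a
Cauchy integral, find a saddle point, verify that a circle through it is an
admissible contour, and invoke Fedoryuk's theorem on the uniformity of saddle point
asymptotics~\cite[Theorem~5.1]{KMP}. The Touchard polynomials had been analyzed
earlier by Elbert~\cite{Elbert}, also by the saddle point method. We know of no other
proof of the full result. The recent elementary approach of Hwang, Li and
Zacharovas~\cite{HLZ} concerns $\stirlingsec nk$ for $k$ up to the order $n/\log n$,
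whereas here the relevant $k$ are of order $n$.

Our purpose is to show that the saddle point analysis can be dispensed with. The
second and the third family are treated together, by studying the ratio
$r=nP_n/P_{n+1}$ of consecutive generating polynomials. An induction in the spirit
of Harper's shows that $r$ is bounded. A linear identity between $P_1,\dots,P_{n+1}$
then turns into Lambert's equation for $r$, up to an explicit term of order $1/n$.
Finally, $r$ determines the logarithmic derivative of $P_n$, and one integration
finishes the proof. No multiplicative constant has to be computed, because a moment
generating function equals $1$ at the origin. The only tools from complex analysis
are Cauchy's inequalities, the maximum principle and Vitali's theorem. No result
of~\cite{KMP} is used.

Several of these ideas have a history. Ratio asymptotics via normal families is a
standard technique for orthogonal polynomials; see Kuijlaars and Van
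Assche~\cite{KVA}. The closest work is that of Dominici and Van Assche~\cite{DVA},
who combine real zeros with a differential recurrence to find the leading order of
$P_n'/P_n$ for many families, including the Touchard polynomials. The same
recurrence is the starting point of Dominici's ray method~\cite{Dominici}. Reading
off a $1/n$ correction from an approximate equation for a Stieltjes transform is
familiar from random matrix theory~\cite{Johansson}. What we add is the use of a
second identity, \eqref{eq:rec2} below. It replaces the differential equation
of~\cite{DVA} by Lambert's equation and is accurate enough to give both the limit
$\Psi$ and the speed of convergence.

The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. The Appendix recalls the definition of the Lambert
function.

\section{Main results}\label{sec:main}

\subsection{The three families}
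Let $n\in\N$ and $\theta>0$. As in~\cite{KMP}, consider random variables with values
in $\{1,\dots,n\}$ and distributions
$$
\P[X^{(1)}_{n,\theta}=k]=\stirling nk\frac{\theta^k}{S_n(\theta)},\qquad
\P[X^{(2)}_{n,\theta}=k]=\stirlingsec nk\frac{\theta^k}{T_n(\theta)},\qquad
\P[X^{(3)}_{n,\theta}=k]=\stirlingsec nk\frac{\theta(\theta-1)\cdots(\theta-k+1)}{\theta^n}.
$$
The last formula defines a probability law, the \emph{Stirling--Sibuya
distribution}, when $\theta\in\N$ or $\theta>n-1$. For $\theta\in\N$ it describes
how many of $\theta$ equally likely boxes are hit by $n$ independent balls.

\subsection{Mod-\texorpdfstring{$\varphi$}{phi} convergence}
We take $\theta=\vartheta n$ and work in the strip
$$
\cS:=\{z\in\C:|\Im z|<\pi\},
$$
which $z\mapsto\eee^z$ maps onto $\C\setminus(-\infty,0]$. Logarithms and square
roots of non-vanishing analytic functions on $\cS$ are continued from their real,
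respectively positive, values at $z=0$. The principal branch of the Lambert function
is denoted by $W_0$. In the following theorems $n\to\infty$, and the error terms are
uniform for $z$ in compact subsets of $\cS$ and $\vartheta$ in compact subsets of
$(0,\infty)$.

\begin{theorem}\label{thm:1}
Put $L_1(x):=(x+1)\log(x+1)-x\log x$ and
$\varphi_1(z;\vartheta):=L_1(\vartheta\eee^z)-L_1(\vartheta)$. Then
$$
\E\eee^{zX^{(1)}_{n,\vartheta n}}
=\eee^{n\varphi_1(z;\vartheta)}\,\eee^{z/2}\sqrt{\frac{\vartheta+1}{\vartheta\eee^z+1}}\,
\bigl(1+O(1/n)\bigr).
$$
\end{theorem}

\begin{theorem}\label{thm:2}
Put $L_2(x):=W_0(1/x)+1/W_0(1/x)-x+\log x$ and
$\varphi_2(z;\vartheta):=L_2(\vartheta\eee^z)-L_2(\vartheta)$. Then
$$
\E\eee^{zX^{(2)}_{n,\vartheta n}}
=\eee^{n\varphi_2(z;\vartheta)}
\sqrt{\frac{W_0(\vartheta^{-1})+1}{W_0(\vartheta^{-1}\eee^{-z})+1}}\,
\bigl(1+O(1/n)\bigr).
$$
\end{theorem}

\begin{theorem}\label{thm:3}
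Put $L_3(z;\vartheta):=1/\vartheta+W_0(\vartheta^{-1}(\eee^{-z}-1)\eee^{-1/\vartheta})$ and
$$
\varphi_3(z;\vartheta):=(\vartheta-1)\log\vartheta-1+(\vartheta-1)\log L_3(z;\vartheta)
+\vartheta(z+L_3(z;\vartheta)).
$$
Then, provided that $\vartheta\ge1$ or $\vartheta n\in\N$,
$$
\E\eee^{zX^{(3)}_{n,\vartheta n}}
=\eee^{n\varphi_3(z;\vartheta)}
\sqrt{\frac{\vartheta}{\vartheta L_3(z;\vartheta)+\vartheta-1}}\,
\bigl(1+O(1/n)\bigr).
$$
\end{theorem}

These are Theorems~2.1--2.3 of~\cite{KMP}, with the strip $\cS$ in the role of the
unspecified neighborhoods of $\R$ appearing there, and with the uniformity in
$\vartheta$ noted in~\cite[Remark~3.4]{KMP}.

For fixed $\vartheta$ and large $n$, the proviso in Theorem~\ref{thm:3} says exactly
that the random variable $X^{(3)}_{n,\vartheta n}$ exists. Remark~2.4 of~\cite{KMP}
asserts that the proviso can be dropped if the moment generating function is read as
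$\mathcal G_{n,\vartheta n}(\eee^z)$, where
$$
\mathcal G_{n,\theta}(t):=\theta^{-n}\sum_{k=1}^n\stirlingsec nk
\theta(\theta-1)\cdots(\theta-k+1)\,t^k .
$$
The next proposition shows that this extension is false, so the proviso cannot be
omitted. It is not needed for the proofs of the theorems.

\begin{proposition}\label{prop:sharp}
Let $0<\vartheta<1$. For all sufficiently large $T$, the functions
$\eee^{-n\varphi_3(z;\vartheta)}\mathcal G_{n,\vartheta n}(\eee^z)$, $n\in\N$, are not
uniformly bounded on $[\log T,\log 2T]$.
\end{proposition}

\begin{remark}
Non-integer $\theta$ complicates the saddle point approach even for
$1<\vartheta<2$. The integrand $s^{-n-1}(1+\eee^z(\eee^s-1))^\theta$ used
in~\cite{KMP} has a branch point at $s=\log(1-\eee^{-z})$. For large real $z$ this
point lies inside the saddle point circle, whose radius is
$L_3(z;\vartheta)\sim\eee^{-z}/(\vartheta-1)$. An additional estimate is therefore
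needed there. In the proof below the issue does not arise.
\end{remark}

\section{Proofs for Section~\ref{sec:main}}\label{sec:proofs}

To obtain uniformity in $\vartheta$, we allow $\vartheta$ to vary with $n$ inside a
fixed compact subset of $(0,\infty)$. Every $O$-term is locally uniform in
$z\in\cS$, with a constant that does not depend on $n$ or on the indices $i,j,k$.
By Cauchy's inequalities, \emph{such estimates for analytic functions may be
differentiated with respect to $z$}.

\subsection{Proof of Theorem~\ref{thm:1}}
Let $x=\vartheta\eee^z$. The function $y\mapsto\log(x+y)$ has second derivative
$O(1)$ on $[0,1]$ and integral $L_1(x)-1$ over this interval. By the trapezoidal
rule,
$$
\log\frac{S_n(nx)}{n^n}=\sum_{j=0}^{n-1}\log\Bigl(x+\frac jn\Bigr)
=n(L_1(x)-1)+\frac{\log x-\log(x+1)}2+O(1/n).
$$
Subtract the same formula with $x=\vartheta$ and exponentiate. \qed

\subsection{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}}
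Put $\eps=0$ for Theorem~\ref{thm:2} and $\eps=1$ for Theorem~\ref{thm:3}. With
$\theta=\vartheta n$, define
$$
P_k(z):=\sum_{j=0}^k\stirlingsec kj\,\eee^{jz}\prod_{i=0}^{j-1}(\theta-\eps i),
\qquad
D:=(1-\eps\eee^z)\frac{\dd}{\dd z},
\qquad
a:=\frac{\eps}{\vartheta},
\qquad
A:=\frac{\eee^{-z}-\eps}{\vartheta}.
$$
In both cases the moment generating function in question is $P_n(z)/P_n(0)$. The
first identity in~\eqref{eq:stirling_facts} gives
\begin{equation}\label{eq:rec1}
P_{k+1}=\theta\eee^zP_k+DP_k,\qquad P_0=1 .
\end{equation}
By the second one, the formal power series $H:=\sum_{k\ge0}P_ks^k/k!$ equals
$\exp(\theta\eee^z(\eee^s-1))$ if $\eps=0$, and $(1+\eee^z(\eee^s-1))^\theta$ if
$\eps=1$. Either way, $nH=(a+A\eee^{-s})\,\partial_sH$. Comparing the coefficients
of $s^n/n!$, we get
\begin{equation}\label{eq:rec2}
nP_n=aP_{n+1}+A\sum_{j=0}^n(-1)^j\binom njP_{n+1-j}.
\end{equation}
We shall work with the ratios
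$$
r_k:=\frac{nP_k}{P_{k+1}},\quad 0\le k\le n,\qquad\text{and}\qquad r:=r_n .
$$

\begin{lemma}\label{lem:bound}
The functions $P_0,\dots,P_{n+1}$ have no zeros in $\cS$, and $r_k=O(1)$ for
$0\le k\le n$.
\end{lemma}

\begin{proof}
Let $u:=\eee^{z/2}$. The segment joining $u$ and $1/u$ lies in the open right
half-plane. Hence the minimum $c=c(z)$ of $\Re(1/v)$ over the points $v$ of this
segment is a positive continuous function on $\cS$.

Suppose that $k\le n$ and that $P_k$ has no zeros in $\cS$, as is the case for
$k=0$. Then $P_k$ is a constant multiple of $\prod_{i=1}^d(\eee^z+\lambda_i)$ with
all $\lambda_i\ge0$. Moreover, $\eps d\le\theta$. Indeed, if $\eps=1$, then either
$\theta\ge n\ge d$, or $\theta\in\N$ and the terms of $P_k$ with $j>\theta$ vanish.
By~\eqref{eq:rec1},
$$
\frac{P_{k+1}}{uP_k}
=\theta u+\sum_{i=1}^d\frac{u(1-\eps u^2)}{u^2+\lambda_i}
=(\theta-\eps d)\,u+\sum_{i=1}^d\frac{1+\eps\lambda_i}{u+\lambda_i/u}.
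$$
The $i$-th denominator in the last sum is $1+\lambda_i$ times a point of the
segment, so the $i$-th summand has real part at least $\eps c$. Since also
$\Re u\ge c$, the right-hand side has real part at least $\theta c$. Thus $P_{k+1}$
has no zeros in $\cS$, and $|r_k|\le1/(\vartheta c|u|)$.
\end{proof}

\begin{lemma}\label{lem:equation}
We have
\begin{equation}\label{eq:approx}
r=a+A\eee^{-r}\Bigl(1-\frac{r^2(1+Dr)}{2n}\Bigr)+O(n^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Dividing~\eqref{eq:rec2} by $P_{n+1}$ gives
\begin{equation}\label{eq:exact}
r=a+A\sum_{j=0}^n\frac{(-1)^j}{j!}\prod_{i=0}^{j-1}b_i,
\qquad\text{where } b_i:=\Bigl(1-\frac in\Bigr)r_{n-i}.
\end{equation}
By~\eqref{eq:rec1}, $n/r_k=\theta\eee^z+D\log P_k$. Therefore
$n/r_{k+1}-n/r_k=-D\log r_k$, that is,
$$
r_{k+1}-r_k=\frac1n\,r_{k+1}Dr_k,\qquad 0\le k<n .
$$
Sum this over $n-i\le k<n$. By Lemma~\ref{lem:bound} we obtain $r_{n-i}=r+O(i/n)$,
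and hence $Dr_{n-i}=Dr+O(i/n)$. Inserting these two estimates into the same sum
yields $r_{n-i}=r-\frac in\,rDr+O(i^2/n^2)$. Consequently,
$$
b_i-r=-\frac in\,r(1+Dr)+O(i^2/n^2),\qquad 0\le i\le n .
$$
Now multiply out $\prod_{i<j}(r+(b_i-r))$. There are at most $2^j$ terms containing
two or more factors $b_i-r=O(j/n)$. Each of them is bounded by $M^jj^2/n^2$, where
$M$ depends only on the compact set in which $z$ varies. The remaining terms add up
to $r^j+r^{j-1}\sum_{i<j}(b_i-r)$. So, with a larger constant $C$ of the same kind,
$$
\prod_{i=0}^{j-1}b_i=r^j\Bigl(1-\binom j2\frac{1+Dr}{n}\Bigr)+O(C^j/n^2),
\qquad 0\le j\le n .
$$
Substitute this into~\eqref{eq:exact}. Thanks to the factor $1/j!$, the errors add
up to $O(n^{-2})$, and the sum of the main terms can be extended to all $j\ge0$ at
the same cost. Since $\sum_{j\ge0}\binom j2(-r)^j/j!=r^2\eee^{-r}/2$, we arrive
at~\eqref{eq:approx}.
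\end{proof}

The limiting equation $\zeta=a+A\eee^{-\zeta}$ is solved by
$$
\zeta:=a+W,\qquad\text{where } W:=W_0(\xi)\ \text{ and }\
\xi:=A\eee^{-a}=\vartheta^{-1}\eee^{-z-a}-a\eee^{-a}.
$$
For $z\in\cS$ the point $\xi$ avoids the half-line $(-\infty,-a\eee^{-a}]$, which
contains the cut $(-\infty,-1/\eee]$ of $W_0$. Thus $W$ is analytic on $\cS$. Also
$\zeta\neq0$, since $W=-a$ would force $\xi=-a\eee^{-a}$. Finally, $D\xi=-\xi$,
so~\eqref{eq:W} gives
\begin{equation}\label{eq:DW}
1+W\ne0,\qquad DW=-\frac W{1+W},\qquad 1+DW=\frac1{1+W}.
\end{equation}
By continuity in $(z,\vartheta)$, the functions $W$, $1/\zeta$ and $1/(1+W)$ are all
$O(1)$.

\begin{lemma}\label{lem:ratio}
We have
$$
\frac{P_{n+1}}{P_n}=\frac n\zeta-\frac12D\log(1+W)+O(1/n).
$$
\end{lemma}

\begin{proof}
Put $w:=r-a$. After multiplication by $\eee^w$, relation~\eqref{eq:approx} becomes
\begin{equation}\label{eq:lambert}
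w\eee^w-W\eee^W=-W\eee^W\,\frac{r^2(1+Dr)}{2n}+O(n^{-2})=O(1/n).
\end{equation}
For real $z<0$, the number $w$ is real and $W\eee^W=\xi$ is positive and bounded
away from $0$. Hence $w=W_0(w\eee^w)$ for large $n$, and $w-W\to0$. The functions
$w-W$ are locally uniformly bounded on $\cS$, so Vitali's theorem shows that
$w-W\to0$ locally uniformly on all of $\cS$.

By Taylor's formula, the left-hand side of~\eqref{eq:lambert} equals
$\eee^W(1+W)(w-W)+O(|w-W|^2)$. It follows first that $r-\zeta=w-W=O(1/n)$, and
therefore $Dr=DW+O(1/n)$. Using~\eqref{eq:lambert} once more, together
with~\eqref{eq:DW}, we find
$$
r-\zeta=-\frac W{1+W}\cdot\frac{\zeta^2(1+DW)}{2n}+O(n^{-2})
=\frac{\zeta^2}{2n}\,D\log(1+W)+O(n^{-2}).
$$
It remains to observe that $P_{n+1}/P_n=n/r=n/\zeta-n(r-\zeta)/\zeta^2+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3}]
Let $\varphi=\varphi_2$ if $\eps=0$ and $\varphi=\varphi_3$ if $\eps=1$. In both
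cases $\varphi(0)=0$, and the square root in the theorem is
$\Psi:=\sqrt{(1+W(0))/(1+W)}$. For $\eps=1$ this holds because $L_3=\zeta$,
$W(0)=0$ and $\vartheta\zeta+\vartheta-1=\vartheta(1+W)$. Furthermore,
by~\eqref{eq:DW},
\begin{align*}
D\varphi_2&=\Bigl(1-\frac1{W^2}\Bigr)DW-\vartheta\eee^z+1
=\frac1W-\vartheta\eee^z&&(\eps=0),\\
D\varphi_3&=\frac{\vartheta(1+W)}{\zeta}\,DW+\vartheta(1-\eee^z)
=\frac{\vartheta(\zeta-W)}{\zeta}-\vartheta\eee^z&&(\eps=1),
\end{align*}
so that $D\varphi=1/\zeta-\vartheta\eee^z$ in both cases. The function
$$
F:=\log\frac{P_n}{P_n(0)}-n\varphi-\log\Psi
$$
is analytic on $\cS$ and vanishes at $0$. By~\eqref{eq:rec1} and
Lemma~\ref{lem:ratio},
$$
(1-\eps\eee^z)F'=DF=\frac{P_{n+1}}{P_n}-\frac n\zeta+\frac12D\log(1+W)=O(1/n).
$$
The factor $1-\eps\eee^z$ has no zeros in $\cS\setminus\{0\}$. Hence $F'=O(1/n)$
outside the open unit disk and, by the maximum principle, inside it as well.
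Integrating from $0$ to $z$ gives $F=O(1/n)$, which is the assertion of both
theorems.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
Put $\delta:=\frac12\min(\vartheta,1-\vartheta)$. Of any two consecutive values of
$n$, at least one is such that $\theta=\vartheta n$ has distance at least $\delta$
from the integers. For large $n$ of this kind we have
$m:=\lfloor\theta\rfloor\le n-2$, and the coefficient of $t^n$ in
$\mathcal G_{n,\theta}(t)$ has modulus
$$
\frac1{\theta^n}\prod_{j=0}^{n-1}|\theta-j|
\ge\frac{\delta^2\,m!\,(n-2-m)!}{n^n}
\ge\frac{\delta^2\,(n-2)!}{(2n)^n}\ge6^{-n}.
$$
By Chebyshev's theorem, the maximal modulus of a monic polynomial of degree $n$ on
an interval of length $T$ is at least $2(T/4)^n$. Hence
$\max_{[T,2T]}|\mathcal G_{n,\theta}|\ge(T/24)^n$ for infinitely many $n$.

On the other hand, as $z\to+\infty$, the function $L_3(z;\vartheta)$ tends to a
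finite limit, which is at least $1/\vartheta-1>0$. So there is a constant $C$,
depending only on $\vartheta$, such that
$\eee^{\varphi_3(z;\vartheta)}\le CT^\vartheta$ for all $T\ge1$ and
$z\in[\log T,\log2T]$. The claim follows for every $T\ge1$ with
$T/24>CT^\vartheta$. \qed

\section{Appendix: the principal branch of the Lambert function}

The map $w\mapsto w\eee^w$ is an increasing bijection from $(-1,\infty)$ onto
$(-1/\eee,\infty)$. Its inverse $W_0$ extends analytically to
$\C\setminus(-\infty,-1/\eee]$; see~\cite{Corless}. Differentiating the identity
$W_0(x)\eee^{W_0(x)}=x$ gives $(1+W_0(x))\eee^{W_0(x)}W_0'(x)=1$. Thus, everywhere in
this domain,
\begin{equation}\label{eq:W}
W_0(x)\ne-1,\qquad xW_0'(x)=\frac{W_0(x)}{1+W_0(x)}.
\end{equation}

\end{document}
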